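\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Nc}{\mathcal{N}}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\unskip\nobreak\hskip5pt\vrule width4pt height6pt depth1.5pt\par\vspace{1.5ex}}
\newcommand{\sect}[1]{\par\vspace{3ex}\noindent{\bf\large #1}\par\nopagebreak\vspace{2ex}}

\begin{document}
\title{Isoparametric decomposition of biconservative hypersurfaces of space forms.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\small We classify locally the biconservative
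hypersurfaces with nonconstant mean curvature of Euclidean, spherical and
hyperbolic spaces of any dimension. Each of them is generated by an
isoparametric submanifold of codimension two and a geodesic of an explicit
metric on a surface. This follows from a decomposition theorem for
hypersurfaces that satisfy a more general Weingarten condition. We also prove
that compact biconservative hypersurfaces of Euclidean and hyperbolic spaces
have constant mean curvature, and that this fails in spheres even for embedded
ones.}

\sect{\S 1. Introduction.}

A relation between the principal curvatures of a hypersurface can force it to
be made of very symmetric pieces. For example, do Carmo and Dajczer \cite{dcd}
showed that a hypersurface of dimension $n\geq3$ of a space form, with principal
curvatures $\lambda$ and $\mu\neq0$ of multiplicities $1$ and $n-1$, is a
rotation hypersurface if $\lambda$ is a function of $\mu$. Tojeiro \cite{to}
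explained this through the orthogonal net formed by the eigenbundles of a
Codazzi tensor. The Codazzi equation makes the eigenbundles umbilical and
expresses their mean curvature normals in terms of the eigenvalues. A relation
between the eigenvalues thus becomes a condition on the net, and a theorem of de
Rham type then decomposes the metric. We apply this idea to a problem in which
the number of eigenvalues is arbitrary.

Let $\Q_c^{n+1}$ be the simply connected space form of curvature
$c\in\{-1,0,1\}$. A hypersurface $f\colon M^n\to\Q_c^{n+1}$ with shape operator
$A$ and mean curvature $H=\frac1n\,\mathrm{tr}\,A$ is {\it biconservative\/} if
\begin{equation}\label{eq:bic}
A\,\nabla H=-\frac n2\,H\,\nabla H .
\end{equation}
This is the tangential part of the biharmonic equation, and it says that the
stress-energy tensor of the bienergy is divergence free. Fu, Hong and Yang
\cite{fhy} have recently proved that biharmonic hypersurfaces are minimal when
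$c\leq0$. Equation (\ref{eq:bic}) alone has many more solutions. It holds
trivially if $H$ is constant, and the basic problem is to find all the other
ones (see the surveys \cite{ch} and \cite{fo}).

This problem was solved in $\R^3$ and $\R^4$ by Hasanis and Vlachos \cite{hv},
in $\Q_c^3$ by Caddeo, Montaldo, Oniciuc and Piu \cite{cmop}, and in $\Sf^4$ and
$\Hy^4$ by Turgay and Upadhyay \cite{tu}. In higher dimensions there are results
under additional assumptions: three distinct principal curvatures \cite{tur}, or
invariance under a group of rotations \cite{mop}, \cite{mor}. The closest work
is that of Bibi, Soret and Ville \cite{bsv}. They proved that if $c=0$ and the
hypersurface is {\it holonomic}, that is, carries principal coordinates, then
the regular level sets of $H$ are isoparametric, and are in fact products of
spheres and affine subspaces. We have not been able to consult their recent
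preprint \cite{bsv2}, which also concerns Euclidean space and may overlap with
our classification for $c=0$.

Here we solve the problem for all $n$ and $c$, with no additional assumption
(Theorem \ref{thm:class}). If $M$ is connected and $H$ is not constant, then
$\nabla H\neq0$ on an open dense subset. Near each point of this subset, the
hypersurface is obtained by carrying a curve $\gamma\subset\Q_c^2$ along an
isoparametric submanifold of codimension two by normal parallel transport. The
curve is a geodesic of $|P|^{2/3}\<\;,\;\>$, where the polynomial $P$ defines
the focal set of the submanifold. Conversely, all such data give biconservative
hypersurfaces.

The main step does not depend on the particular form of (\ref{eq:bic}). Suppose
that a principal curvature $\lambda$ satisfies $\nabla\lambda\neq0$ and
$A\nabla\lambda=\lambda\nabla\lambda$, and that $H$ is any function of
$\lambda$. We show that the level sets of $\lambda$ are isoparametric (Theorem
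\ref{thm:main}). The model is Cartan's theorem \cite{ca} that parallel
hypersurfaces of constant mean curvature have constant principal curvatures,
which one proves by reading off the focal points as poles of the mean curvature.
In codimension two there are focal lines, and the poles coming from different
lines may cancel. We use the net of eigenbundles to control how these lines can
move. A cancellation between moving lines turns out to force a de Rham splitting
that is incompatible with the Gauss equation.

As applications, we bound the number of distinct principal curvatures
independently of $n$ for $c\geq0$, and we show that a compact biconservative
hypersurface of $\R^{n+1}$, of $\Hy^{n+1}$ or of an open hemisphere has constant
mean curvature. We also give compact embedded examples with nonconstant mean
curvature in spheres.

\sect{\S 2. Partial tubes.}

This section collects the basic facts on the hypersurfaces that appear in our
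results. All manifolds and maps are $C^\infty$, and hypersurfaces have dimension
$n\geq2$ and come with a unit normal field $\xi$. We regard
$\Q_c^m\subset\R^{m+1}$ as the unit sphere, the hyperplane $x_0=1$ or the upper
sheet of the unit hyperboloid, according as $c=1$, $0$ or $-1$.

A symmetric endomorphism field $\Phi$ is a {\it Codazzi tensor\/} if
$\<(\nabla_X\Phi)Y,Z\>$ is symmetric in $X,Y,Z$. A subbundle $E$ is
{\it umbilical}, with {\it mean curvature normal\/} $\eta$, if the
$E^\perp$-component of $\nabla_XY$ is $\<X,Y\>\eta$ for all sections $X,Y$ of
$E$. It is {\it totally geodesic\/} if $\eta=0$. A short proof of the following
result can be found in \S5 of \cite{to}.

\begin{proposition}\label{prop:reck}{\bf\cite{re}}
An eigenbundle of constant rank of a Codazzi tensor is umbilical. If its rank is
at least two, then the eigenvalue is constant along it.
\end{proposition}

Let $g\colon L^{n-1}\to\Q_c^{n+1}$ be an isometric immersion with a parallel
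orthonormal normal frame $\xi_1,\xi_2$. The corresponding shape operators
$A_1,A_2$ are commuting Codazzi tensors. For $u\in L$ and
$x=(x_0,x_1,x_2)\in\R^3$ put
$$
\varphi_u(x)=x_0g(u)+x_1\xi_1(u)+x_2\xi_2(u),\qquad
\Phi_x=x_0\,\mathrm{Id}-x_1A_1-x_2A_2 .
$$
The differential of $u\mapsto\varphi_u(x)$ is $g_*\Phi_x$. We call
$P_u(x)=\det\Phi_x(u)$ the {\it focal polynomial\/} of $g$ at $u$. The immersion
is {\it isoparametric\/} if the principal curvatures of every parallel normal
field are constant, or equivalently, if $P_u$ does not depend on $u$.

Near each point of an open dense subset of $L$, the common eigenspaces of $A_1$
and $A_2$ form smooth orthogonal subbundles $E_1,\ldots,E_r$ of ranks
$m_1,\ldots,m_r$. The eigenvalue of $\Phi_x$ on $E_i$ is $a_i(x)$, where
$a_1,\ldots,a_r$ are distinct linear forms on $\R^3$ that depend smoothly on $u$
and satisfy $a_i(1,0,0)=1$. Thus $P_u=\prod_ia_i^{m_i}$. For linear forms $a,b$
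we write
$$
(a,b)=c\,a(e_0)b(e_0)+a(e_1)b(e_1)+a(e_2)b(e_2),
$$
where $e_0,e_1,e_2$ is the standard basis of $\R^3$.

\begin{lemma}\label{le:net}
Let $X\in E_j$, $Y\in E_i$ and $Z\in E_k$, with $i\neq j$.
\begin{itemize}
\item[{\em (i)}] There is a linear form $\beta_i$ on $E_i^\perp$ such that
$X(a_i)=\beta_i(X)(a_j-a_i)$ and, if $k=i$,
$\<\nabla_YX,Z\>=\beta_i(X)\<Y,Z\>$. In particular, the mean curvature normal of
$E_i$ is dual to $-\beta_i$.
\item[{\em (ii)}] If $i,j,k$ are distinct, then
$(a_j-a_k)\<\nabla_YX,Z\>=(a_j-a_i)\<\nabla_ZX,Y\>$.
\item[{\em (iii)}] If $|X|=1$, the curvature tensor of $L$ satisfies
$R(Y,X)X=(a_i,a_j)Y$.
\end{itemize}
\end{lemma}
\proof The left-hand side of
$$
\<(\nabla_Y\Phi_x)X,Z\>=Y(a_j)(x)\<X,Z\>+(a_j-a_k)(x)\<\nabla_YX,Z\>
$$
is symmetric in $X,Y,Z$. Exchanging $X$ and $Y$ when $k=i$ gives $(i)$, and
exchanging $Y$ and $Z$ gives $(ii)$. Assertion $(iii)$ is the Gauss
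equation.\qed

Let $\gamma\colon J\to\Q_c^2\subset\R^3$ be a unit speed curve with unit tangent
$t$, unit normal $\nu$ and curvature $\lambda$, so that
\begin{equation}\label{eq:frenet}
\gamma'=t,\qquad t'=\lambda\nu-c\gamma,\qquad \nu'=-\lambda t .
\end{equation}
At each point of the curve we have
\begin{equation}\label{eq:form}
(a,b)=c\,a(\gamma)b(\gamma)+a(t)b(t)+a(\nu)b(\nu).
\end{equation}
The map $f\colon J\times L\to\Q_c^{n+1}$ given by
$$
f(s,u)=\varphi_u(\gamma(s))
$$
is an immersion exactly where $P_u(\gamma(s))\neq0$. If this holds everywhere,
we call $f$ the {\it partial tube\/} over $g$ with {\it profile\/} $\gamma$,
following \cite{cw}. Its induced metric is
$ds^2+\<\Phi_\gamma\,\cdot\,,\Phi_\gamma\,\cdot\,\>$, and $\xi=\varphi_u(\nu)$
is a unit normal. Differentiating $\xi$ gives $A\partial_s=\lambda\partial_s$
and $A=-\Phi_\gamma^{-1}\Phi_\nu$ on $TL$. Hence
\begin{equation}\label{eq:mean}
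\lambda-nH=\nu(\log|P_u|)=\sum_{i=1}^rm_i\frac{a_i(\nu)}{a_i(\gamma)} .
\end{equation}

The next statement is essentially known (cf. \cite{hv} and \cite{bsv}).

\begin{proposition}\label{prop:tube}
Let $f\colon M^n\to\Q_c^{n+1}$ be a hypersurface.
\begin{itemize}
\item[{\em (i)}] Suppose that $M=J\times L$ with $0\in J$, that the metric has
the form $ds^2+\<\;,\;\>_s$, and that $A\partial_s=\lambda(s)\partial_s$. Then
$f$ is the partial tube over $g=f(0,\cdot)$ whose profile has curvature
$\lambda$ and initial frame $e_0,e_1,e_2$.
\item[{\em (ii)}] Suppose that $\lambda\in C^\infty(M)$ has nowhere vanishing
gradient and $A\nabla\lambda=\lambda\nabla\lambda$. Then the integral curves of
$T=\nabla\lambda/|\nabla\lambda|$ are geodesics, and the assumptions of $(i)$
hold near each point, with $\partial_s=T$.
\end{itemize}
\end{proposition}
\proof $(i)$ The normal frame $\xi_1=f_*\partial_s$, $\xi_2=\xi$ of $g$ is
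parallel, because $\<AX,\partial_s\>=0$ for $X\in TL$. For fixed $u$, the
triples $(f,f_*\partial_s,\xi)$ and
$(\varphi_u(\gamma),\varphi_u(t),\varphi_u(\nu))$ solve the linear system
(\ref{eq:frenet}) with the same initial values, so they coincide.

$(ii)$ For $X\perp T$, the Codazzi equation gives
$$
0=X(\lambda)=\<(\nabla_XA)T,T\>=\<(\nabla_TA)T,X\>=\<(\lambda-A)\nabla_TT,X\>.
$$
By Proposition \ref{prop:reck}, the eigenvalue $\lambda$ is simple on the open
dense set where its multiplicity is locally constant. Thus $\nabla_TT=0$ there,
and hence everywhere. Since $T^\perp$ is integrable, $T$ is locally the gradient
of a function $s$, and its flow gives the required product representation.\qed

\sect{\S 3. Focal lines and the profile curve.}

Our aim is to show that the following situation cannot occur.
\begin{itemize}
\item[$(*)$] $f$ is a partial tube over $g$ such that $\lambda'$ vanishes nowhere
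and $H$ depends only on $s$. The manifold $L$ is connected, $E_1,\ldots,E_r$ are
defined on all of $L$, and some $a_i$ is not constant.
\end{itemize}
We assume $(*)$ from here through Lemma \ref{le:vertex}. By (\ref{eq:mean}), the
sum $\sum_im_ia_i(\nu)/a_i(\gamma)$ is then independent of $u$. In this section
we draw the consequences of this fact alone.

We extend all forms to $\C^3$, and identify nonzero vectors and linear forms
with points and lines of $\C P^2$. The $a_i$ are called the {\it focal lines}.
As $a_i(e_0)=1$, different values of these forms are different lines, so
infinitely many focal lines occur as $u$ varies.

Let $\gamma^*,t^*,\nu^*$ be the basis dual to $\gamma,t,\nu$. Then $\nu^*$ is
the tangent line of the profile, $t^*$ is its normal line, and
\begin{equation}\label{eq:dual}
(\gamma^*)'=c\,t^*,\qquad (t^*)'=-\gamma^*+\lambda\nu^*,\qquad
(\nu^*)'=-\lambda t^* .
\end{equation}

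\begin{lemma}\label{le:full}
No arc of $\gamma$ lies on a line, and no arc of $\gamma$ has concurrent normal
lines or concurrent tangent lines.
\end{lemma}
\proof If $a(\gamma)=0$ on an interval, then $a(t)=0$ and $\lambda a(\nu)=0$,
so $a=0$. If $t^*(p)=0$ on an interval, then by (\ref{eq:dual}) the functions
$\gamma^*(p)$ and $\nu^*(p)$ are constant and $\gamma^*(p)=\lambda\nu^*(p)$.
Since $\lambda'\neq0$, we get $p=0$. Finally, $\nu^*(p)=0$ on an interval
implies $t^*(p)=0$.\qed

\begin{lemma}\label{le:alg}
Some arc of $\gamma$ lies in the smooth part of an irreducible algebraic curve
$\Gamma\subset\C P^2$ of degree $d\geq2$.
\end{lemma}
\proof Fix $u_0\in L$ and put $Q_u=P_u/P_{u_0}$, which is homogeneous of degree
zero. At $\gamma(s)$ the form $dQ_u$ annihilates $\gamma$ and, by
(\ref{eq:mean}), also $\nu$. Hence
\begin{equation}\label{eq:dq}
dQ_u=(Q_u\circ\gamma)'\,t^*\quad\mbox{along }\gamma .
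\end{equation}
Choose $u_1$ such that $Q=Q_{u_1}$ is not constant. By (\ref{eq:dq}), the
homogeneous rational two-form $dQ\wedge dQ_u$ vanishes at the points of
$\gamma$. If for some $u$ it is not identically zero, then $\gamma$ lies on an
algebraic curve.

Suppose instead that $dQ\wedge d\log Q_u=0$ on $\C^3$ for all $u$. Let $a$ be
one of the infinitely many focal lines that do not divide $P_{u_0}P_{u_1}$.
Taking the residue along $a$, we see that $Q$ is a nonzero constant on this
line. Write $Q$ in lowest terms. A point at which $a$ meets the zeros of the
numerator must also be a zero of the denominator, and there are only finitely
many common zeros. So infinitely many of the lines $a$ pass through one point
$p$. The derivative of $Q$ in the direction $p$ vanishes on all of them, hence
identically. By (\ref{eq:dq}) and Lemma \ref{le:full}, $Q\circ\gamma$ is
constant, and again $\gamma$ lies on an algebraic curve.

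In either case, one of the finitely many components of this curve contains an
arc of $\gamma$ in its smooth part. It is not a line, by Lemma
\ref{le:full}.\qed

We replace $\gamma$ by this arc. Let $F$ be an irreducible homogeneous
polynomial defining $\Gamma$, so that $dF_x$ is the tangent line at a smooth
point $x$. Define the vector $N(x)$ by $a(N(x))=(a,dF_x)$ for all $a$. Along
$\gamma$, the form $dF$ is a nonzero multiple of $\nu^*$. By (\ref{eq:form}),
$N$ is the same multiple of $\nu$, and $(dF,dF)\neq0$. Since $\gamma$ is Zariski
dense in $\Gamma$, it follows that
$$
S(x)=\sum_{i=1}^rm_i\frac{a_i(N(x))}{a_i(x)}
$$
is independent of $u$ as a rational function on the cone over $\Gamma$.

Call a smooth point $x\in\Gamma$ {\it ordinary\/} if $(dF_x,dF_x)\neq0$ and
$P_{u_0}(x)\neq0$. All but finitely many points of $\Gamma$ are ordinary. At
such a point $S$ is regular, and $N(x)$ does not lie on the tangent line. We
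call the line through $x$ and $N(x)$ the {\it normal\/} at $x$. At $\gamma(s)$
it is $t^*(s)$.

Up to finitely many points, the tangents and the normals at ordinary points fill
irreducible curves $\Gamma^*$ and $\Nc$ of the dual plane. Both have degree at
least two, by Lemma \ref{le:full}.

\begin{lemma}\label{le:res}
Fix $u\in L$ and an ordinary point $x$. Let $I=\{i:a_i(x)=0\}$, and let $v$ be a
vector independent of $x$ with $dF_x(v)=0$. Then the lines $a_i$, $i\in I$, are
transversal to $\Gamma$ at $x$, and
\begin{equation}\label{eq:res}
\sum_{i\in I}m_i\frac{a_i(N(x))}{a_i(v)}=0 .
\end{equation}
In particular, if $I=\{i\}$ then $a_i$ is the normal at $x$.
\end{lemma}
\proof Parametrize $\Gamma$ by $x+zv+O(z^2)$. At most one focal line is tangent
at $x$. For such a line $a_i(N(x))\neq0$, so its term in $S$ would have a pole
of order at least two, while the other terms have at most simple poles. This is
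impossible because $S$ is regular at $x$. The left-hand side of (\ref{eq:res})
is then the residue of $S$ at $z=0$.\qed

We also need two finiteness statements. The first is a general fact, to be
applied to both $\Gamma$ and $\Gamma^*$.

\begin{lemma}\label{le:finite}
Let $\Sigma$ be a finite subset of an irreducible plane curve of degree at least
two. Only finitely many lines have all their intersections with the curve in
$\Sigma$.
\end{lemma}
\proof Such a line either joins two points of $\Sigma$, or meets the curve at a
single point with multiplicity equal to the degree. The multiplicity of the
point is smaller than the degree, so in the second case the line belongs to the
tangent cone at that point.\qed

\begin{lemma}\label{le:normals}
Only finitely many lines are normal to $\Gamma$ at $d$ distinct ordinary points.
\end{lemma}
\proof Otherwise the map that sends a point to its normal has degree at least
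$d$. Then all members of $\Nc$, with finitely many exceptions, are normal to
$\Gamma$ wherever they meet it. Choose $s$ such that $\gamma(s)$ is ordinary and
lies on no exceptional member, and such that $t^*(s)$ is a smooth point of
$\Nc$. The pencil of lines through $\gamma(s)$ meets $\Nc$ only at $t^*(s)$. It
does so transversally, because $(t^*)'(\gamma)=-1$. Thus $\Nc$ has degree one, a
contradiction.\qed

\sect{\S 4. The decomposition theorem.}

We now bring in the net $E_1,\ldots,E_r$. Lemma \ref{le:net}-$(i)$ says that, as
$u$ moves in a direction of $E_j$, every other focal line turns about its
intersection with $a_j$.

The following reduction will be used twice. Fix $i$, and let $u$ vary in an open
subset of $L$ or along a curve. By Lemma \ref{le:res} and the implicit function
theorem, the ordinary points of $\Gamma\cap a_i$ persist and move smoothly with
$u$. On a small connected open set of parameters where their number is maximal,
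they are therefore given by finitely many smooth maps $x_\alpha$. After
shrinking this set, each function $a_k(x_\alpha)$ vanishes either identically or
nowhere. We then say that the parameter set is {\it adapted\/} to $a_i$. If
$a_i$ is not constant on an adapted set, then some $x_\alpha$ is not constant,
by Lemma \ref{le:finite}.

\begin{lemma}\label{le:dupin}
Each $a_j$ is constant along $E_j$.
\end{lemma}
\proof Otherwise there is a curve $u(\tau)$ tangent to $E_j$ on which $a_j$ is
injective, and we may assume that it is adapted to $a_j$. Suppose that
$a_i(x_\alpha)=0$ for some $i\neq j$. By Lemma \ref{le:net}-$(i)$ we have
$a_i'(x_\alpha)=0$, hence $a_i(x_\alpha')=0$. As $a_i$ is transversal to
$\Gamma$, the point $x_\alpha$ is constant. By Lemma \ref{le:res}, it follows
that $a_j$ is the normal at every nonconstant $x_\alpha$.

There is at least one nonconstant $x_\alpha$, so all the lines $a_j(\tau)$
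belong to $\Nc$. Only finitely many members of $\Nc$ pass through a given point.
Hence no $x_\alpha$ is constant, and all but finitely many of the lines
$a_j(\tau)$ meet $\Gamma$ only at ordinary points. These lines meet $\Gamma$
transversally at $d$ points and are normal at each of them. This contradicts
Lemma \ref{le:normals}.\qed

\begin{lemma}\label{le:vertex}
There exist an open set $V\subset L$, a smooth map $x$ from $V$ to the ordinary
points of $\Gamma$, a set $I$ of at least two indices and an index $j\notin I$
such that the following hold on $V$:
\begin{itemize}
\item[{\em (i)}] $a_k(x)=0$ if and only if $k\in I$;
\item[{\em (ii)}] $a_j$ is constant;
\item[{\em (iii)}] there is a unit section $X$ of $E_j$ such that $X^\perp$ is
integrable and $\ker da_k=X^\perp$ for all $k\in I$.
\end{itemize}
\end{lemma}
\proof Take an open set $V$ on which some $da_i$ vanishes nowhere and which is
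adapted to $a_i$. Let $x$ be a nonconstant $x_\alpha$, and define $I$ by $(i)$.
After shrinking $V$, there is an index $j$ such that $dx(E_j)\neq0$ at every
point. By Lemma \ref{le:dupin} and transversality, $j\notin I$. The points
$p_k=a_k\cap a_j$, $k\in I$, are therefore distinct, and $a_k$ is the line
joining $p_k$ and $x$. By Lemmas \ref{le:net}-$(i)$ and \ref{le:dupin}, each
$p_k$ is constant along $E_j$.

The form $a_k$ is proportional to $\det(p_k,x,\cdot)$, and $\det(\cdot,x,v)$ is
proportional to $dF_x$. So (\ref{eq:res}) says that $y=x$ satisfies
\begin{equation}\label{eq:foci}
\sum_{k\in I}m_k\frac{\det(p_k,y,N(y))}{dF_y(p_k)}=0 .
\end{equation}
Fix $u\in V$. Along a suitable curve through $u$ tangent to $E_j$, the $p_k$
stay fixed while $x$ takes infinitely many values. Hence (\ref{eq:foci}), with
$p_k=p_k(u)$, holds identically for $y\in\Gamma$. Since the normals are not
concurrent, $I$ has at least two elements.
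\vspace{1ex}

\noindent CLAIM: No tangent at an ordinary point passes through $p_k$.
\vspace{1ex}

\noindent Suppose that the tangent at an ordinary point $y$ does. It differs
from $a_j$ by Lemma \ref{le:res}, so it contains no $p_l$ with $l\neq k$. Thus
all terms of (\ref{eq:foci}) except the $k$-th are regular at $y$. But the
$k$-th term has a pole there. Indeed, if $p_k\neq y$, its numerator does not
vanish at $y$, because $N(y)$ is not on the tangent. If $p_k=y$, parametrize
$\Gamma$ by $y(z)=y+zv+O(z^2)$. The numerator is $z\det(y,v,N(y))+O(z^2)$ and
has a simple zero, while the denominator is $O(z^2)$ because
$y=y(z)-zy'(z)+O(z^2)$. This proves the claim.

By the claim and Lemma \ref{le:finite} for $\Gamma^*$, the points $p_k(u)$ lie
in a finite set independent of $u$. So they are constant on $V$, and so is the
line $a_j$ that joins them. This gives $(ii)$. It also follows, by
transversality, that $\ker da_k=\ker dx$ for $k\in I$.

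Suppose that $dx(E_l)\neq0$ somewhere, with $l\neq j$. The same argument shows
that, on a smaller open set, $l\notin I$ and the points $a_k\cap a_l$, $k\in I$,
are constant. A nonconstant line has at most one fixed point, so
$a_k\cap a_l=p_k$ for all $k\in I$. Then $a_l=a_j$, which is false. Hence $dx$
vanishes on $E_j^\perp$.

Finally, fix $k\in I$. The real form $a_k-a_j$ vanishes at the two distinct
fixed points $e_0$ and $p_k$, so it equals a real function $\psi$ times a
constant form. We have $\ker d\psi=\ker dx$, and $X=\nabla\psi/|\nabla\psi|$
satisfies $(iii)$.\qed

\begin{proposition}\label{prop:cartan}
Let $f$ be a partial tube over $g\colon L\to\Q_c^{n+1}$, with $L$ connected. If
$\lambda'$ vanishes nowhere and $H$ depends only on $s$, then $g$ is
isoparametric.
\end{proposition}
\proof If not, the differential of $u\mapsto P_u$ is nonzero on an open set, and
$(*)$ holds after restricting $L$. Take $V,x,I,j,X$ as in Lemma
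\ref{le:vertex}. As $a_j$ is constant, $E_j$ is totally geodesic by Lemma
\ref{le:net}-$(i)$. Let $\sigma(\tau)$ be a short geodesic in $V$ with
$\sigma'(0)=X$. It remains tangent to $E_j$.

We first determine the focal lines along $\sigma$. Extend $\sigma'$ to a section
$W$ of $E_j$, and for $Y\in E_j^\perp$ let $CY$ be the $E_j^\perp$-component of
$\nabla_YW$. Taking the $E_j^\perp$-component in the definition of $R(Y,W)W$
gives the usual Riccati equation
$$
\nabla_WC+C^2+R(\cdot,W)W=0\quad\mbox{on $E_j^\perp$, along }\sigma .
$$
The transpose of $C$ solves the same equation, and $C$ is symmetric at $\tau=0$
because $X^\perp$ is integrable. Hence $C$ is symmetric for all $\tau$. By parts
$(i)$ and $(ii)$ of Lemma \ref{le:net}, $C$ then acts on each $E_k$, $k\neq j$,
as multiplication by $\beta_k=\beta_k(\sigma')$. Using also part $(iii)$, we
obtain
$$
a_k'=\beta_k(a_j-a_k),\qquad \beta_k'+\beta_k^2=-(a_k,a_j).
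$$
For $k\in I$ put $\rho_k=\exp\int_0^\tau\beta_k$, $\ell_k=\rho_ka_k$ and
$w_k=\rho_k'$. Then
\begin{equation}\label{eq:lin}
\ell_k'=w_ka_j,\qquad w_k'=-(\ell_k,a_j).
\end{equation}
Consequently, all $w_k$ solve the equation $w''=-(a_j,a_j)w$, and the quantities
$$
G_{ik}=(\ell_i,\ell_k)+w_iw_k,\qquad i,k\in I,
$$
are constant. By Lemma \ref{le:vertex}-$(iii)$ we have $w_k(0)\neq0$, so we may
assume that no $w_k$ vanishes.

Next we use the relation (\ref{eq:res}). Represent $x(\sigma(\tau))$ by the
vector $x(\tau)$ with $a_j(x)=1$. Differentiating $\ell_k(x)=0$ gives
$\ell_k(x')=-w_k$. Thus the distinct forms $b_k=\ell_k/w_k$, $k\in I$, lie on
the affine line
$$
\Lambda=\{b:\ b(x)=0,\ b(x')=-1\},
$$
whose direction is $dF_x$. Fix distinct $i,l\in I$. Since $x$ is ordinary,
\begin{equation}\label{eq:nonnull}
(b_i-b_l,b_i-b_l)\neq0 .
\end{equation}
Equation (\ref{eq:res}) with $v=x'$ reads $\sum_{k\in I}m_k(b_k,b_i-b_l)=0$. As
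\begin{equation}\label{eq:gram}
(b_i,b_k)+1=\frac{G_{ik}}{w_iw_k},
\end{equation}
this becomes
\begin{equation}\label{eq:rat}
\sum_{k\in I}\frac{m_kG_{ik}}{w_iw_k}=\sum_{k\in I}\frac{m_kG_{lk}}{w_lw_k} .
\end{equation}

No two of the functions $w_k$ are proportional. For if $w_l=\kappa w_i$ with
$\kappa$ constant, then by (\ref{eq:lin}) the form $\ell_l-\kappa\ell_i$ would
be a fixed line containing the infinitely many points $x(\tau)$ of $\Gamma$.
Hence $z=w_i/w_l$ is not constant, and $w_k/w_l=\delta_kz+\epsilon_k$ for
constants $\delta_k,\epsilon_k$, where $\epsilon_k\neq0$ if $k\neq i$.
Multiplying (\ref{eq:rat}) by $w_l^2$ gives an identity between rational
functions of $z$. The only term that can have a double pole at $z=0$ is
$m_iG_{ii}/z^2$. Therefore $G_{ii}=0$ for every $i\in I$.

By (\ref{eq:gram}), the function $(b,b)+1$ on $\Lambda$ vanishes at every $b_k$.
By (\ref{eq:nonnull}) it is a polynomial of degree exactly two, so
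$I=\{i,l\}$. Moreover, the left-hand side of (\ref{eq:nonnull}) equals
$-2G_{il}/(w_iw_l)$, whence
\begin{equation}\label{eq:gil}
G_{il}\neq0 .
\end{equation}

It remains to show that the net contradicts (\ref{eq:gil}). For $k\notin I$ the
forms $a_i,a_l,a_k$ are linearly independent on $V$, because $a_k(x)\neq0$. By
Lemma \ref{le:net}-$(ii)$, if $Y\in E_i$ and $Z\in E_l$, then $\nabla_YZ$ and
$\nabla_ZY$ have no component in $E_k$. By Lemmas \ref{le:net}-$(i)$ and
\ref{le:vertex}-$(iii)$, the mean curvature normals of $E_i$ and $E_l$ are
$-\beta_i(X)X$ and $-\beta_l(X)X$. Hence $E_i\oplus E_l$ is integrable, and both
summands are parallel in each leaf. The leaves are thus locally Riemannian
products, and their second fundamental form in $L$ vanishes on $E_i\times E_l$.
The Gauss equation of the leaf through $\sigma(0)$, for a plane spanned by unit
vectors of $E_i$ and $E_l$, gives
$$
0=(a_i,a_l)+\beta_i(X)\beta_l(X)=G_{il}.
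$$
This contradiction completes the proof.\qed

Propositions \ref{prop:tube} and \ref{prop:cartan} together give our
decomposition theorem.

\begin{theorem}\label{thm:main}
Let $f\colon M^n\to\Q_c^{n+1}$ be a hypersurface, and let
$\lambda\in C^\infty(M)$ have nowhere vanishing gradient and satisfy
$$
A\nabla\lambda=\lambda\nabla\lambda,\qquad dH\wedge d\lambda=0 .
$$
Then every point has a neighborhood on which $f$ is a partial tube over an
isoparametric submanifold of codimension two, namely the level set of $\lambda$
through that point. In particular, all principal curvatures of $f$ are locally
functions of $\lambda$.
\end{theorem}

\begin{remarks}{\em
$(i)$ Proposition \ref{prop:cartan} can fail for a profile of constant
curvature. A counterexample is the Euclidean cone over a hypersurface of $\Sf^n$
that has constant mean curvature and is not isoparametric.\vspace{1ex}\\
$(ii)$ The cancellation of poles in (\ref{eq:res}) does occur for moving lines.
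The sides of a periodic billiard trajectory in an ellipse satisfy
(\ref{eq:res}) at each vertex, and by Poncelet's theorem such polygons move in
one-parameter families. This is why the equations of the net are needed.}
\end{remarks}

\sect{\S 5. Biconservative hypersurfaces.}

In this section $f\colon M^n\to\Q_c^{n+1}$ is biconservative and
$\lambda=-nH/2$, so that $A\nabla\lambda=\lambda\nabla\lambda$. By
(\ref{eq:mean}), a partial tube with focal polynomial $P$ has $-nH/2$ equal to
the curvature of its profile exactly when
\begin{equation}\label{eq:ode}
3\lambda=\nu(\log|P|)=\sum_{i=1}^rm_i\frac{a_i(\nu)}{a_i(\gamma)} .
\end{equation}
The geodesics of a metric $e^{2\psi}\<\;,\;\>$ on a surface are, up to
parametrization, the curves with curvature $\nu(\psi)$. So (\ref{eq:ode})
describes the geodesics of $|P|^{2/3}\<\;,\;\>$ on the subset of $\Q_c^2$ where
$P\neq0$. In particular, its solutions are real analytic.

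We first show that a piece with constant mean curvature cannot be joined to a
piece with nonconstant mean curvature.

\begin{proposition}\label{prop:uc}
If $M$ is connected and $H$ is constant on a nonempty open subset, then $H$ is
constant.
\end{proposition}
\proof Suppose that $\Omega=\{\nabla\lambda\neq0\}$ and
$O=M\setminus\overline\Omega$ are both nonempty. Choose $o\in O$ and
$q\in\Omega$ so close to a boundary point of $O$ that the closed ball with
center $o$ through $q$ is compact. Let $L$ be the component through $q$ of the
level set of $\lambda|_\Omega$. By Proposition \ref{prop:tube}-$(ii)$,
$|\nabla\lambda|$ is constant on $L$, so $L$ is closed in $M$. We may thus
assume that $q$ is a point of $L$ nearest to $o$.

A minimizing unit speed geodesic $\sigma$ from $q$ to $o$ is normal to $L$ and
has no focal point of $L$ before $o$. Fix $b>0$ such that $\sigma(b)\in O$ and
$\sigma(b)\neq o$. The normal exponential map of $L$ in $M$ is a local
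diffeomorphism near $[0,b]\times\{q\}\subset\R\times L$. We pull everything back
by this map, so that the metric has the form $ds^2+\<\;,\;\>_s$.

Call $s_1\in[0,b]$ {\it admissible\/} if, near $[0,s_1]\times\{q\}$, the
function $\lambda$ depends only on $s$ and $A\partial_s=\lambda\partial_s$. The
admissible values form an interval that is open in $[0,b]$ and contains $0$. Let
$s_0$ be its supremum, and let $\gamma$ be the curve with curvature
$\lambda\circ\sigma$ and initial frame $e_0,e_1,e_2$. By Proposition
\ref{prop:tube}-$(i)$ and continuity, $f_*=g_*\Phi_{\gamma(s)}$ on $T_qL$ for
$0\leq s\leq s_0$. Hence $P_q(\gamma)\neq0$ on $[0,s_0]$, and $\gamma$ solves
(\ref{eq:ode}) there with $P=P_q$. So $\lambda\circ\sigma$ agrees on $[0,s_0]$
with a function $\mu$ that is analytic near this interval, and $\mu'(0)\neq0$.

We show that $s_0$ is admissible. Choose $s_1\in(0,s_0)$ with $\mu'\neq0$ on
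$[s_1,s_0)$, and a small closed ball $V\subset L$ about $q$ such that the
conditions for admissibility hold near $[0,s_1]\times V$. Suppose that
$\lambda=\mu(s)$ on $[0,s_2]\times V$, where $s_1\leq s_2<s_0$. Then
$\nabla\lambda=\mu'\partial_s\neq0$ on $\{s_2\}\times V$. The gradient lines of
$\lambda$ are geodesics, so they continue to be the $s$-lines, and the identity
extends beyond $s_2$. Therefore $\lambda=\mu(s)$ on $[0,s_0]\times V$.

It follows that $\lambda-\mu(s)$ vanishes to infinite order on
$\{s_0\}\times V$, whereas $\mu'$ vanishes at most to finite order at $s_0$.
Thus, near $(s_0,q)$ and for $s>s_0$, we have $\nabla\lambda\neq0$, and its
direction tends uniformly to $\pm\partial_s$ as $s\to s_0$. Each gradient line
there is a geodesic that reaches $\{s_0\}\times V$ orthogonally, hence an
$s$-line. So $\lambda$ depends only on $s$ near $[0,s_0]\times\{q\}$. The
relation $A\partial_s=\lambda\partial_s$ holds where $\nabla\lambda\neq0$, and
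by continuity everywhere in this neighborhood.

Thus $s_0$ is admissible, which forces $s_0=b$. Since $\sigma(b)\in O$, the
analytic function $\mu$ is constant, a contradiction.\qed

\begin{theorem}\label{thm:class}
Let $f\colon M^n\to\Q_c^{n+1}$, $n\geq2$, be a connected biconservative
hypersurface with nonconstant mean curvature. Then the open set where
$\nabla H\neq0$ is dense, and each of its points has a neighborhood on which
\begin{equation}\label{eq:final}
f(s,u)=\gamma_0(s)g(u)+\gamma_1(s)\xi_1(u)+\gamma_2(s)\xi_2(u),
\end{equation}
where
\begin{itemize}
\item[{\em (i)}] $g\colon L^{n-1}\to\Q_c^{n+1}$ is isoparametric, with parallel
orthonormal normal frame $\xi_1,\xi_2$ and focal polynomial $P$;
\item[{\em (ii)}] $\gamma=(\gamma_0,\gamma_1,\gamma_2)$ is, up to
parametrization, a geodesic of the metric $|P|^{2/3}\<\;,\;\>$ on
$\{x\in\Q_c^2:P(x)\neq0\}$.
\end{itemize}
Conversely, any $g$ and $\gamma$ as in $(i)$ and $(ii)$ define by
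(\ref{eq:final}) a biconservative hypersurface, whose mean curvature is $-2/n$
times the curvature of $\gamma$ in $\Q_c^2$.
\end{theorem}
\proof Density follows from Proposition \ref{prop:uc}. Where $\nabla H\neq0$,
Theorem \ref{thm:main} applies to $\lambda=-nH/2$ and gives (\ref{eq:final})
and $(i)$. The profile has curvature $\lambda$, so it satisfies (\ref{eq:ode}),
which is $(ii)$. Conversely, (\ref{eq:mean}) and (\ref{eq:ode}) give
$nH=-2\lambda(s)$. Thus $\nabla H$ is a multiple of $\partial_s$, and
(\ref{eq:bic}) follows from $A\partial_s=\lambda\partial_s$.\qed

The submanifolds in $(i)$ are well understood. By results of Terng \cite{te1},
\cite{te2} and Thorbergsson \cite{th}, a connected isoparametric submanifold of
codimension two is an open part of one of the following:
\begin{itemize}
\item[$(a)$] in $\R^{n+1}$, an affine subspace, or the product of $\R^k$,
$k\geq0$, with an isoparametric hypersurface of a round sphere;
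\item[$(b)$] in $\Sf^{n+1}$, a principal orbit of the isotropy representation of
an irreducible symmetric space of rank three, or the product of a round sphere
(possibly a point) with an isoparametric hypersurface of a round sphere.
\end{itemize}
For the corresponding reduction in $\Hy^{n+1}$, see \cite{wu}.

\begin{corollary}\label{cor:euc}
Let $f\colon M^n\to\Q_c^{n+1}$ be a connected biconservative hypersurface with
nonconstant mean curvature.
\begin{itemize}
\item[{\em (i)}] If $c=0$, then near each point of an open dense subset $f$ is
congruent to
$$
(s,u,z)\mapsto\big(x_1(s)g_1(u)+x_2(s)\zeta(u),\,z\big)\in\R^{n+1-k}\times\R^k .
$$
Here $g_1$ is an isoparametric hypersurface of $\Sf^{n-k}$ with unit normal
$\zeta$ and principal curvatures $\kappa_i$ of multiplicities $m_i$, and
$(x_1,x_2)$ is a geodesic of
$\prod_i|x_1-\kappa_ix_2|^{2m_i/3}(dx_1^2+dx_2^2)$.
\item[{\em (ii)}] At every point, $f$ has at most $8$ distinct principal
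curvatures if $c=0$, and at most $10$ if $c=1$.
\end{itemize}
\end{corollary}
\proof For an affine subspace, (\ref{eq:ode}) gives $\lambda=0$. So $(i)$
follows from Theorem \ref{thm:class} and $(a)$. An isoparametric hypersurface of
a sphere has at most six distinct principal curvatures \cite{mu}. The focal
lines of a principal orbit in $(b)$ are the mirrors of a Weyl group of rank
three, and there are at most nine of these. Thus $r\leq7$ in $(a)$ and $r\leq9$
in $(b)$. A partial tube has at most $r+1$ distinct principal curvatures, and
such a bound passes from a dense subset to all of $M$.\qed

\begin{corollary}\label{cor:compact}
A connected biconservative hypersurface whose shape operator is definite at one
point has constant mean curvature. In particular, this holds for every compact
connected biconservative hypersurface of $\R^{n+1}$, of $\Hy^{n+1}$ or of an
open hemisphere.
\end{corollary}
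\proof Near such a point $-nH/2$ is not an eigenvalue of $A$, so $\nabla H=0$
there, and Proposition \ref{prop:uc} applies. In the compact case, $A$ is
definite at a point farthest from a fixed point of the ambient space, which in
the last case we take to be the center of the hemisphere.\qed

Compact rotational examples with nonconstant mean curvature in spheres were
found in \cite{mop}, but none of them is embedded. Embedded ones can be obtained
from the following theorem of Carlotto and Schulz \cite{cs}. For each $k\geq1$
there is a simple closed curve $\gamma$ in the lune
$\{x\in\Sf^2:x_1>0,\,x_2>0\}$ such that
\begin{equation}\label{eq:torus}
(s,y_1,y_2)\mapsto(\gamma_0(s),\gamma_1(s)y_1,\gamma_2(s)y_2),\qquad
y_1,y_2\in\Sf^k,
\end{equation}
is a minimal embedding into $\Sf^{2k+2}$.

\begin{corollary}\label{cor:emb}
For each $k\geq1$ there is a biconservative embedding of
$\Sf^1\times\Sf^{3k}\times\Sf^{3k}$ into $\Sf^{6k+2}$ with nonconstant mean
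curvature.
\end{corollary}
\proof Up to a rotation of $\R^3$, the map (\ref{eq:torus}) is a partial tube
whose focal polynomial is a multiple of $(x_1x_2)^k$. By (\ref{eq:mean}), its
minimality means that $\lambda=k(\nu_1/\gamma_1+\nu_2/\gamma_2)$. This is
(\ref{eq:ode}) for $P=(x_1x_2)^{3k}$. Hence the same formula with
$y_1,y_2\in\Sf^{3k}$ is a biconservative embedding.

Suppose that $\lambda$ is constant. Then $\gamma$ is a circle, and
$p=\nu+\lambda\gamma$ is a constant nonzero multiple of its center, which lies
in the lune. So $p_1p_2>0$ and $p_1/\gamma_1+p_2/\gamma_2$ is a nonzero
constant. The projection of $\gamma$ to the $(x_1,x_2)$-plane then lies on a
hyperbola. This is impossible, since that projection is an ellipse or a
segment.\qed

\begin{remarks}{\em
$(i)$ Every isoparametric submanifold of codimension two that has a focal point
generates examples with nonconstant mean curvature. Indeed, (\ref{eq:ode})
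implies
$$
3\lambda'=-\sum_im_i\,
\frac{a_i(t)\big(\lambda a_i(\gamma)+a_i(\nu)\big)}{a_i(\gamma)^2}.
$$
If $\gamma$ starts close to a point lying on exactly one focal line, in a
direction oblique to that line, then one term dominates and $\lambda'\neq0$. In
particular, all isoparametric hypersurfaces of spheres, including the
inhomogeneous ones, occur in Corollary \ref{cor:euc}-$(i)$. The holonomic
examples of \cite{bsv} correspond to those with at most two principal
curvatures.\vspace{1ex}\\
$(ii)$ For surfaces in $\R^3$, results in the direction of Proposition
\ref{prop:uc} and Corollary \ref{cor:compact} are due to Nistor and Oniciuc
\cite{no}. For biharmonic hypersurfaces of spheres, unique continuation of
constant mean curvature was proved in \cite{blo} under an additional gradient
condition.}
\end{remarks}

\begin{thebibliography}{99}

\bibitem{blo} BIBI, H.; LOUBEAU, E.; ONICIUC, C.: Unique continuation property
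for biharmonic hypersurfaces in spheres. {\it Ann. Global Anal. Geom.\/}
{\bf 60} (2021), 807--827.

\bibitem{bsv} BIBI, H.; SORET, M.; VILLE, M.: Biharmonic hypersurfaces in
Euclidean spaces. Preprint, arXiv:2410.13546.

\bibitem{bsv2} BIBI, H.; SORET, M.; VILLE, M.: Biconservative hypersurfaces in
Euclidean spaces. Preprint, arXiv:2610.16434.

\bibitem{cmop} CADDEO, R.; MONTALDO, S.; ONICIUC, C.; PIU, P.: Surfaces in
three-dimensional space forms with divergence-free stress-bienergy tensor.
{\it Ann. Mat. Pura Appl.\/} {\bf 193} (2014), 529--550.

\bibitem{cs} CARLOTTO, A.; SCHULZ, M. B.: Minimal hypertori in the
four-dimensional round sphere. {\it Ars Inven. Anal.\/} (2023), Paper No. 8.

\bibitem{ca} CARTAN, \'E.: Familles de surfaces isoparam\'etriques dans les
espaces \`a courbure constante. {\it Ann. Mat. Pura Appl.\/} {\bf 17} (1938),
177--191.

\bibitem{cw} CARTER, S.; WEST, A.: Partial tubes about immersed manifolds.
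{\it Geom. Dedicata\/} {\bf 54} (1995), 145--169.

\bibitem{ch} CHEN, B.-Y.: Recent development in biconservative submanifolds.
Preprint, arXiv:2401.03273.

\bibitem{dcd} do CARMO, M.; DAJCZER, M.: Rotation hypersurfaces in spaces of
constant curvature. {\it Trans. Amer. Math. Soc.\/} {\bf 277} (1983), 685--709.

\bibitem{fo} FETCU, D.; ONICIUC, C.: Biharmonic and biconservative hypersurfaces
in space forms. {\it Contemp. Math.\/} {\bf 777} (2022), 65--90.

\bibitem{fhy} FU, Y.; HONG, M.-C.; YANG, D.: Biharmonic hypersurfaces in space
forms. Preprint, arXiv:2610.04165.

\bibitem{hv} HASANIS, T.; VLACHOS, T.: Hypersurfaces in $E^4$ with harmonic mean
curvature vector field. {\it Math. Nachr.\/} {\bf 172} (1995), 145--169.

\bibitem{mop} MONTALDO, S.; ONICIUC, C.; P\'AMPANO, A.: Closed biconservative
hypersurfaces in spheres. {\it J. Math. Anal. Appl.\/} {\bf 518} (2023), 126697.

\bibitem{mor} MONTALDO, S.; ONICIUC, C.; RATTO, A.: Proper biconservative
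immersions into the Euclidean space. {\it Ann. Mat. Pura Appl.\/} {\bf 195}
(2016), 403--422.

\bibitem{mu} M\"UNZNER, H. F.: Isoparametrische Hyperfl\"achen in Sph\"aren I,
II. {\it Math. Ann.\/} {\bf 251} (1980), 57--71; {\bf 256} (1981), 215--232.

\bibitem{no} NISTOR, S.; ONICIUC, C.: On the uniqueness of complete
biconservative surfaces in $\R^3$. {\it Proc. Amer. Math. Soc.\/} {\bf 147}
(2019), 1231--1245.

\bibitem{re} RECKZIEGEL, H.: Kr\"ummungsfl\"achen von isometrischen Immersionen
in R\"aume konstanter Kr\"ummung. {\it Math. Ann.\/} {\bf 223} (1976), 169--181.

\bibitem{te1} TERNG, C.-L.: Isoparametric submanifolds and their Coxeter groups.
{\it J. Differential Geom.\/} {\bf 21} (1985), 79--107.

\bibitem{te2} TERNG, C.-L.: Submanifolds with flat normal bundle.
{\it Math. Ann.\/} {\bf 277} (1987), 95--111.

\bibitem{th} THORBERGSSON, G.: Isoparametric foliations and their buildings.
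{\it Ann. of Math.\/} {\bf 133} (1991), 429--446.

\bibitem{to} TOJEIRO, R.: Conformal de Rham decomposition of Riemannian
manifolds. {\it Houston J. Math.\/} {\bf 32} (2006), 725--743.

\bibitem{tur} TURGAY, N. C.: H-hypersurfaces with three distinct principal
curvatures in the Euclidean spaces. {\it Ann. Mat. Pura Appl.\/} {\bf 194}
(2015), 1795--1807.

\bibitem{tu} TURGAY, N. C.; UPADHYAY, A.: On biconservative hypersurfaces in
4-dimensional Riemannian space forms. {\it Math. Nachr.\/} {\bf 292} (2019),
905--921.

\bibitem{wu} WU, B.: Isoparametric submanifolds of hyperbolic spaces.
{\it Trans. Amer. Math. Soc.\/} {\bf 331} (1992), 609--626.

\end{thebibliography}
\end{document}
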